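# A short proof that the 4p-fold tilings have no weak local rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bédaride and Fernique proved that the $4p$-fold rhombus tilings do not admit weak local rules. We give a short proof, based on one limit argument and the Galois conjugation $\zeta\mapsto-\zeta$. It needs no Grassmann coordinates, subperiods, subdivision of the window or coincidences. It also gives the result for each offset of the slope separately.

## 1. Introduction

Fix $p\ge2$, and put $n=2p$ and $\zeta=e^{2\pi i/(4p)}$. The coordinates of $\mathbb R^n$ are numbered $0,\dots,n-1$.

A *rhombus tiling* is an edge-to-edge tiling of $\mathbb C$ by translates of the rhombi spanned by two of $1,\zeta,\dots,\zeta^{n-1}$. Replacing each edge $\zeta^k$ by the basis vector $e_k$ *lifts* it to a surface made of unit squares of $\mathbb Z^n$. The tiling is *planar*, of *thickness* at most $t$, if its lift lies in a tube $B+[0,t]^n$ with $B$ an affine plane. The direction of $B$ is its *slope*. The *$4p$-fold tilings* are those of thickness 1 and slope
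$$E=\{(\operatorname{Re}(z\zeta^{-k}))_{0\le k<n} : z\in\mathbb C\}.$$

The tiles of a tiling $\mathcal T$ that meet a given closed disc of radius $r$ form an *$r$-map*. Let $\mathcal T(r)$ be the set of $r$-maps of $\mathcal T$, up to translation. Following Levitov [11], a planar tiling $\mathcal P$ *admits weak local rules* if, for some $r$ and $t$, every rhombus tiling $\mathcal T$ with $\mathcal T(r)\subset\mathcal P(r)$ is planar, with the slope of $\mathcal P$ and thickness at most $t$.

An affine plane is *regular* if none of its points has three integer coordinates. Almost every translate of $E$ is regular.

**Theorem.** *The $4p$-fold tilings do not admit weak local rules. More precisely, let $A=\gamma+E$ be any regular plane, and let $\mathcal P$ be a tiling lifted in $A+[0,1]^n$. For every $r$ there is a planar tiling $\mathcal T$ of thickness 1, with slope different from $E$, such that $\mathcal T(r)\subset\mathcal P(r)$.*

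A fortiori, the $r$-maps of all $4p$-fold tilings taken together do not enforce the slope.

Regularity is implicit in the original paper [2, §4], where the vertices of the lift are taken to be all the lattice points of the tube. For a non-regular plane these include the eight vertices of a 3-cube, which no lift contains. An appendix, not needed for the Theorem, extends the result to the singular cut-and-project tilings.

### Previous work

Socolar [12] proved that the $N$-fold tilings admit weak local rules when $4\nmid N$. Burkov [7] proved that the 8-fold tilings do not. Le did the same for the 12-fold tilings (unpublished, see [2]).

The general case is due to Bédaride and Fernique [2], and theirs is the only proof for all $p$ that I know of. Their later criteria concern planes in $\mathbb R^4$ [4] and slopes contained in no proper rational subspace [5]. The slope $E$ is of the latter kind only when $p$ is a power of 2. Both criteria use the coincidences introduced in [2].

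The proof in [2] has four stages:

1. A curve of slopes through $E$ is found from subperiods, Plücker relations and Chebyshev polynomials.
2. Bases of these slopes are built by an induction on Grassmann coordinates.
3. Julien's subdivision of the window [10] reduces the problem to preserving *coincidences*, which are concurrences of $n-1$ projected faces of dimension $n-3$.
4. The $2p(2p-2)$ equations of a coincidence are sorted into three types and solved along the curve.

### What is new

The proof is new. The first two stages are replaced by a one-line definition, and the last two by the Proposition in §4.

The Proposition also keeps track of the offset $\gamma$, which the argument in [2] does not. This matters when $p$ is not a power of 2, because tilings of slope $E$ can then have different patterns.

The strategy of deforming the slope, and the curve of slopes itself, come from [7] and [2]. The arithmetic input is equivalent to [2, Lemma 1] and is reproved here. Galois conjugation is a classical tool for these tilings [1, 3]. The new step is to apply it to the limiting positions of the vertices in the unit cube.

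Apart from the irreducibility of cyclotomic polynomials, we quote only two classical facts: de Bruijn's construction and Kronecker's theorem. Both are stated in §2.

## 2. Standard facts

Let $C=(0,1)^n$ be the **open** unit cube. Say that a finite set $P\subset\mathbb Z^n$ *occurs in* a plane $B$ if $P+a\subset B+C$ for some $a\in\mathbb Z^n$.

Let $B$ be a translate of $DE$, where $D$ is a diagonal matrix with positive diagonal entries. Any two coordinates $y_j,y_k$ are affine coordinates on $B$. The *grid lines* $y_k\in\mathbb Z$ cut $B$ into open cells
$$\{y\in B: x_k-1<y_k<x_k \text{ for all } k\},$$
labelled by the points $x\in\mathbb Z^n\cap(B+C)$. Regularity means that no three grid lines meet.

**De Bruijn's construction** [8, 9]. *If $B$ is regular, the labels of the four cells around each crossing span a unit square, and these squares form the lift of a rhombus tiling $\mathcal T_B$.*

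This lift lies in $B+[0,1]^n$ and comes within bounded distance of every point of $B$. So $\mathcal T_B$ has thickness 1, and its only slope is $DE$.

We include a proof of the usual description of its patterns.

**Lemma 1.** *If $B$ is regular, every unit square of $\mathbb Z^n$ with vertices in $B+[0,1]^n$ belongs to the lift of $\mathcal T_B$. Hence $\mathcal T_B$ is the only tiling lifted in this tube, and a finite connected patch appears in $\mathcal T_B$ if and only if its lifted vertex set occurs in $B$.*

*Proof.* Suppose $x\in\mathbb Z^n$, $y\in B$ and $x-y\in[0,1]^n$. At most two coordinates of $y$ are integers, so we can move $y$ slightly within $B$ to get $x-y\in C$. Thus the vertices $x,\ x+e_j,\ x+e_k,\ x+e_j+e_k$ of the square all label cells.

These cells lie one in each open quadrant around the point $o\in B$ with $o_j=x_j$ and $o_k=x_k$. So $o$ is in their convex hull, which gives $x_l-1<o_l<x_l$ for $l\ne j,k$. They are therefore the four cells around $o$. ∎

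Put $\Lambda=\mathbb Z^n\cap E^\perp$ and $W=\Lambda^\perp$.

**Kronecker's theorem** [6, Ch. VII, §1]. *The closure of $\mathbb Z^n+E$ contains $W$.*

## 3. The conjugation

Let $J=\operatorname{diag}(1,-1,\dots,1,-1)$ and $\tau=\zeta+\zeta^{-1}=2\cos\frac{\pi}{2p}\neq0$. Then
$$E=\{y\in\mathbb R^n : y_{k-1}+y_{k+1}=\tau y_k \text{ for } 0<k<n-1\},\tag{1}$$
because $E$ satisfies this recurrence and both sides have dimension 2.

**Lemma 2.** *We have $J\Lambda=\Lambda$. Moreover, there is an additive map $\phi:\mathbb R\to\mathbb R$, fixing the integers, such that the map*
$$y\mapsto y^*,\qquad y_k^*=(-1)^k\phi(y_k),$$
*sends $E$ into $E$.*

*Proof.* Since $2p+1$ is prime to $4p$, the field $\mathbb Q(\zeta)$ has an automorphism $\sigma$ with $\sigma(\zeta)=\zeta^{2p+1}=-\zeta$. An integer vector $q$ is in $\Lambda$ if and only if $\sum q_k\zeta^k=0$. Applying $\sigma$ gives $J\Lambda=\Lambda$.

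Let $\rho:\mathbb R\to\mathbb Q(\tau)$ be a $\mathbb Q(\tau)$-linear projection, and put $\phi=\sigma\circ\rho$. Since $\sigma(\tau)=-\tau$, the map $\phi$ is real-valued and $\phi(\tau s)=-\tau\phi(s)$ for all $s\in\mathbb R$. For $y\in E$ we get
$$y^*_{k-1}+y^*_{k+1}=-(-1)^k\phi(\tau y_k)=\tau y_k^*,$$
so $y^*\in E$. ∎

The map $y\mapsto y^*$ is additive and equals $J$ on $\mathbb Z^n$. It is not continuous, and we never pass a limit through it.

## 4. Proof of the Theorem

For any $A=\gamma+E$ and $0<\varepsilon<1$, define
$$A_\varepsilon=(I+\varepsilon J)^{-1}(A+\varepsilon\gamma^*).$$
Up to a translation, this rescales the even coordinates against the odd ones.

**Proposition.** *If a finite set $P\subset\mathbb Z^n$ occurs in $A_\varepsilon$ for arbitrarily small $\varepsilon$, then it occurs in $A$.*

*Proof.* Along a sequence $\varepsilon\to0$ there are $a\in\mathbb Z^n$ and points $c_x\in C$, all depending on $\varepsilon$, such that
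$$(I+\varepsilon J)(x+a-c_x)\in A+\varepsilon\gamma^*\qquad(x\in P).\tag{2}$$
Pass to a subsequence along which each $c_x$ tends to a limit $b_x\in[0,1]^n$. Put
$$u_x=x+a-b_x-\gamma,\qquad c'_x=c_x+\varepsilon(Jc_x-b_x^*).$$
Since $u_x^*=J(x+a)-b_x^*-\gamma^*$, relation (2) can be rewritten as
$$x+a+\varepsilon u_x^*\in A+c'_x.\tag{3}$$
We check three facts, for all sufficiently small $\varepsilon$ in the sequence.

**(a) $c'_x\in C$.** We have $c'_x\to b_x$, so only the coordinates $k$ with $b_{x,k}\in\{0,1\}$ need checking. There $\phi(b_{x,k})=b_{x,k}$, so
$$c'_{x,k}-b_{x,k}=\bigl(1+(-1)^k\varepsilon\bigr)(c_{x,k}-b_{x,k}).$$
Thus $c'_{x,k}$ approaches the endpoint $b_{x,k}$ from the same side as $c_{x,k}$ does, that is, from inside $(0,1)$.

**(b) Modulo $E$, the vector $u_x^*$ does not depend on $x$.** Subtract the relations (2) for $x,y\in P$. The vector $a$ cancels, and letting $\varepsilon\to0$ gives
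$$u_x-u_y=(x-b_x)-(y-b_y)\in E.$$
By Lemma 2, $u_x^*-u_y^*\in E$.

**(c) $u_x^*\in W$.** Since $J\Lambda=\Lambda$ and $J^2=I$, the space $W$ is defined by finitely many equations $q\cdot y=0$ with $q\in\Lambda$ and $Jq=\pm q$. For such a $q$, relation (2) gives
$$(1\pm\varepsilon)\,q\cdot(x+a-c_x)=q\cdot(\gamma+\varepsilon\gamma^*),$$
so $q\cdot u_x\to0$. But $q\cdot u_x$ is a constant plus the integer $q\cdot a$, so it is eventually zero. Then $q\cdot u_x^*=\phi(Jq\cdot u_x)=0$.

Now fix one such $\varepsilon$ and one $x_0\in P$, and put $w=\varepsilon u_{x_0}^*$. By (3), (a) and (b),
$$P+a+w\subset A+C.$$
The set $A+C$ is open and invariant under $E$, and $P$ is finite. So by (c) and Kronecker's theorem, we can replace $w$ by an integer vector. ∎

*Proof of the Theorem.* Let $A$ be regular. By Lemma 1, $\mathcal P=\mathcal T_A$.

*No $A_\varepsilon$ is parallel to $E$.* Otherwise $JE\subset E$. Then (1) gives $\tau y_1=y_0+y_2=-\tau y_1$ for all $y\in E$, which is false.

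*All but countably many $A_\varepsilon$ are regular.* Take $h\in\mathbb Z^n$ and distinct indices $j,k,l$. Let $\lambda\in E^\perp$ be the nonzero vector supported on $\{j,k,l\}$, which is unique up to scale. The lines $y_j=h_j$, $y_k=h_k$, $y_l=h_l$ of $A_\varepsilon$ meet if and only if
$$\lambda\cdot(h-\gamma)+\varepsilon\,\lambda\cdot(h-\gamma)^*=0.\tag{4}$$
The first term is nonzero because $A$ is regular. So each choice of $h,j,k,l$ excludes at most one $\varepsilon$.

Now fix $r$. Up to translation, only finitely many patches are $r$-maps of rhombus tilings. By Lemma 1 and the Proposition, each one that is absent from $\mathcal P$ is also absent from $\mathcal T_{A_\varepsilon}$, once $\varepsilon$ is small enough and $A_\varepsilon$ is regular. For such an $\varepsilon$, every $r$-map of $\mathcal T=\mathcal T_{A_\varepsilon}$ appears in $\mathcal P$. It is an $r$-map there too, since it covers a neighbourhood of its disc.

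Thus $\mathcal T(r)\subset\mathcal P(r)$, while $\mathcal T$ has thickness 1 and a slope different from $E$. ∎

## Appendix. Singular offsets

This appendix goes beyond the setting of [2, §4]. For a non-regular plane $A=\gamma+E$, the *singular cut-and-project tilings* are the limits of tilings $\mathcal T_{A+\delta}$, as $\delta\to0$ along a sequence with $A+\delta$ regular. Convergence means that the lifts eventually agree on each bounded set.

**Complement.** *The conclusion of the Theorem holds for every singular cut-and-project tiling $\mathcal P$ of slope $E$. If $3\nmid p$, it holds for every tiling $\mathcal P$ lifted in any tube $\gamma+E+[0,1]^n$.*

*Proof.* **Reduction.** Let $w\in W$. By Kronecker's theorem, some integer translates of $A$ tend to $A+w$. By compactness, a subsequence of the corresponding translates of $\mathcal P$ converges to a tiling $\mathcal P'$ lifted in $A+w+[0,1]^n$, and $\mathcal P'(r)\subset\mathcal P(r)$. If $\mathcal P$ is a limit of regular tilings, so is $\mathcal P'$, by a diagonal argument. We may therefore replace $A$ by $A+w$.

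Choose $w$ outside a suitable countable union of hyperplanes of $W$. Then three grid lines can meet only if their vector $\lambda$, as in (4), is orthogonal to $W$. In that case $\mathbb R\lambda$ is the intersection of the rational space $W^\perp$ with a coordinate subspace, so we may take $\lambda$ rational.

The relation $\lambda_j\zeta^j+\lambda_k\zeta^k+\lambda_l\zeta^l=0$ now describes a triangle with rational sides. For each of its angles $\theta$, the number $2\cos\theta$ is both rational and an algebraic integer. Hence $\theta\ge\pi/3$, so the triangle is equilateral and $3\mid p$. If $3\nmid p$, the new plane is thus regular and the Theorem applies.

**The case $3\mid p$.** Put $m=2p/3$, which is even. The remaining vectors $\lambda$ are
$$q_k=e_k-e_{k+m}+e_{k+2m}\qquad(0\le k<m).$$
Call $k$ *critical* if $q_k\cdot\gamma\in\mathbb Z$. For critical $k$, every crossing of two lines from the families $k,k+m,k+2m$ is a triple point. All other crossings are simple. Since $q_k\cdot y^*=\pm\phi(q_k\cdot y)$, equation (4) shows that $A_\varepsilon$ has exactly the same concurrent triples as $A$, for all but countably many $\varepsilon$.

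A small shift $\delta$ opens a triple point of type $k$ into a triangle whose orientation depends only on the sign of $q_k\cdot\delta$. We may assume these signs are constant along the sequence defining $\mathcal P$. So $\mathcal P$ has a rhombus for each simple crossing and a hexagon for each triple point, and all hexagons of one type are cut into three rhombi in the same way. Let $\mathcal T_\varepsilon$ be the limit tiling of $A_\varepsilon$ with the same signs.

Take an $r$-map of $\mathcal T_\varepsilon$ and complete the hexagons in which it has a tile. Let $P$ be the lifted vertex set, without the centres of the hexagons. Then $P\subset A_\varepsilon+C$, and there are finitely many possible $P$ up to translation. The Proposition did not assume regularity, so $P$ occurs in $A$ if $\varepsilon$ is small.

The convexity argument of Lemma 1 shows that each rhombus or hexagon of the translated patch comes from a crossing of $A$. For a hexagon, apply the argument to two of its three lines. At their crossing the third coordinate is an integer, because $k$ is critical. It differs by less than 1 from its value on the third line, so it equals that value.

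The hexagons are cut in the same way in both tilings. Hence $\mathcal T_\varepsilon(r)\subset\mathcal P(r)$. ∎

When a critical $k$ exists, one can also stay in the closed tube while cutting each hexagon arbitrarily, which amounts to decorating each hexagon with one bit. In general the result is not a cut-and-project tiling, and it falls outside the description in [2, §4]. We make no claim about such tilings individually. They are included in the statement of §1 about the $r$-maps of all $4p$-fold tilings taken together.
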